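\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\p{\partial}
\def\tF{\widetilde{F}}
\def\tI{\widetilde{I}}
\def\cE{\mathcal{E}}
\def\rad{\mathrm{rad}\,}
\def\Lie{\mathrm{Lie}}
\def\rest{|_{L^{\perp}}}

\begin{document}
\title[Good basic invariants by rescaling]
{Good basic invariants for elliptic Weyl groups by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic root system of codimension $1$, Satake proved that
good basic invariants are flat and that their Taylor coefficients
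determine the multiplication of the Frobenius structure.
We give a short proof. Rescaling the quotient map produces one identity
with a parameter $s$, whose terms of order $s^{-1}$, $s^0$ and $s^1$
give the unit, the metric and the intersection form.
The same rescaling also proves that the Frobenius structure exists.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results}
Consider an elliptic root system of codimension $1$. Its Weyl group $W$
acts on a domain $Y$, fibered over a half plane $H$, and preserves a
constant bilinear form $\tI$ on $1$-forms. The invariants are polynomials
in basic invariants $x^1,\dots,x^n$ of degrees
$d_1\le\dots\le d_{n-1}<d_n=h$, with functions on $H$ as coefficients.

Satake \cite{Sa3} expands the invariants along a section $L^\perp$ of
$Y\to H$, in fiber coordinates $z^\alpha$ of weight $d_\alpha$.
His good basic invariants are, up to a constant linear substitution,
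those of the form
\[
x^\alpha=\kappa\,\delta^\alpha_n+z^\alpha+P^\alpha+\cdots ,
\]
where $\kappa$ is a constant, $P^\alpha$ has weight $d_\alpha+h$ and the
remaining terms have higher weight.
His main theorem \cite[Theorem 8.4 and Corollary 9.6]{Sa3} says that they
are flat invariants in the sense of Saito \cite{S2}, and it expresses
$\tI(dx^\alpha,dx^\beta)$ and the Frobenius multiplication of \cite{Sa1}
by the coefficients of the $P^\alpha$.
We prove all of these statements (Theorem \ref{main} and
Corollary \ref{frob}).

The idea is to give the term of weight $d_\alpha+jh$ the factor $s^j$, that
is, to consider $X_s^\alpha=z^\alpha+sP^\alpha+\cdots$.
Write $\tI(dx^\alpha,dx^\beta)=G^{\alpha\beta}(x)$ and
$e=\kappa\,\p/\p x^n$. Homogeneity and the chain rule give
\begin{equation}\label{intro}
\tI(dX_s^\alpha,dX_s^\beta)
=\Bigl(\frac1{2s}\,e^2G^{\alpha\beta}+eG^{\alpha\beta}
+s\,G^{\alpha\beta}\Bigr)(X_s).
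\end{equation}
The left side has no pole at $s=0$, so $e^2G=0$.
Since $X_0$ is the identity map, Saito's metric $eG$ is constant.
The derivative at $s=0$ then expresses $G$ by $P$.

\subsection{Relation to earlier work}
The proof in \cite{Sa3} first characterizes the unit field by a separate
argument with the discriminant. It then finds the coefficients of
$G^{\alpha\beta}$ through seven lemmas on higher derivatives, whose proofs
are referred to the finite Coxeter case \cite{Sa2}.
The identity (\ref{intro}) replaces both steps.
That proof also quotes the existence and uniqueness of the Frobenius
structure from \cite{S2,Sa1}. Here uniqueness comes out of the proof, and
existence is derived in the appendix. The only results on elliptic Weyl
groups needed for the proof are the Chevalley type theorem and the
description of the zeros of the Jacobian (Theorem \ref{chev}).

The definitions in Section 3 and the congruence (\ref{cong}) are Satake's.
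The eigenvalue argument in Lemma \ref{basis} is Springer's \cite{Sp}, and the
use of the fixed points of a Coxeter transformation goes back to Saito
\cite{S2}. Dubrovin \cite[Lemma 1.2 and Proposition 1.1]{D} observed that
translating the top invariant produces a flat pencil, and that such a pencil
is governed by a vector field. In the present setting that field is $P$.
Konishi and Minabe \cite{KM} extended \cite{Sa2} to finite duality groups by
computations with Taylor coefficients, and our formula (\ref{C2}) is the
elliptic counterpart of their formula for the potential vector field.
Weighted rescaling is a standard device (deformation to the normal cone).
Our contribution is to apply it to the quotient map along $L^\perp$, where it
turns into Dubrovin's translation.

Section 2 fixes the notation and Section 3 sets up good basic invariants.
Section 4 proves (\ref{intro}) and the formula for the bilinear form.
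Section 5 deduces the statements on the Frobenius structure.
Appendix A may be skipped by a reader who accepts from \cite{S2,Sa1} that
this structure exists.

\section{$W$-invariants}

\subsection{Elliptic Weyl group}
We keep the setting of \cite[Section 2]{Sa3}.
Thus $R$ is a marked elliptic root system in a real vector space $F$ of
dimension $n+1$, where $n\ge2$. The form $I$ on $F$ is positive
semi-definite with $\rad I=\RR a\oplus\RR\delta$, and $\RR a$ is the marking.
The hyperbolic extension $(\tF,\tI)$ contains $(F,I)$ as a hyperplane and has
radical $\RR a$. In particular $F$ is the orthogonal space of $\delta$ in
$\tF$. The group $W$ is generated by the reflections of $\tF$ in the roots.
It acts on
\[
Y=\{y\in\mathrm{Hom}_\RR(\tF,\CC)\mid
y(a)=-2\pi\sqrt{-1},\ \mathrm{Re}\,y(\delta)>0\}.
\]
We regard elements of $\tF_\CC=\tF\otimes\CC$ as functions on $Y$.
The zero set of a root is called a mirror. The function
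$z^0=\delta/(-2\pi\sqrt{-1})$ maps $Y$ onto the upper half plane, which we
identify with $H$. Let $F(H)$ be the ring of holomorphic functions of $z^0$.
The rule $\tI(dv,dv')=\tI(v,v')$ for $v,v'\in\tF$ defines a $W$-invariant
bilinear form on the $1$-forms of $Y$.

Let $m_0\le\dots\le m_{n-1}=m_{max}$ be the exponents, let $h$ be the least
common denominator of the $m_i/m_{max}$, and put $d_0=0$ and
$d_\alpha=h\,m_{\alpha-1}/m_{max}$ for $1\le\alpha\le n$.
We always assume \emph{codimension $1$}:
\[
0=d_0<d_1\le\dots\le d_{n-1}<d_n=h .
\]
Let $(I_R:I)$ be the least positive multiplier of $I$ which makes the root
lattice even, and put
\[
\kappa=\frac{-2\pi\sqrt{-1}\,(I_R:I)}{m_{max}},\qquad
q_\alpha=\frac{d_\alpha}{h},\qquad \alpha*=n-\alpha .
\]
The Euler field is the constant vector field $E$ on $Y$ with
\begin{equation}\label{euler}
Ev=h\kappa\,\tI(z^0,v)\qquad(v\in\tF).
\end{equation}
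Greek indices run over $0,\dots,n$ unless another range is given.

\subsection{Basic invariants}
Let $S^W_m$ be the space of $W$-invariant holomorphic functions $f$ on $Y$
with $Ef=mf$, and let $S^W=\bigoplus_{m\ge0}S^W_m$.
We quote the following classical facts, due to Looijenga,
Bernstein--Schwarzman, Kac--Peterson and others.

\begin{thm}[see {\cite[Section 4]{S2}}]\label{chev}
The algebra $S^W$ is a polynomial algebra over $F(H)$ in homogeneous
generators $x^1,\dots,x^n$ of degrees $d_1,\dots,d_n$, called basic
invariants. With $x^0=z^0$, the form $dx^0\wedge\dots\wedge dx^n$ vanishes
to first order along each mirror, and nowhere else.
\end{thm}

The order of vanishing is used only in the appendix.

Put $D=H\times\CC^n$. For $t\in\CC$ and $z\in D$ we write
\[
t\star z=(z^0,t^{d_1}z^1,\dots,t^{d_n}z^n).
\]
A function $f$ on $D$ has \emph{weight} $m$ if $f(t\star z)=t^mf(z)$ for
$t\neq0$. We denote by $\p_\mu$ the derivative in the $\mu$-th coordinate of
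$D$, and put $\p^\mu=\p_{\mu*}$.

A set of basic invariants identifies $M=\mathrm{Specan}\,S^W$ with $D$.
Both $W$ and $E$ preserve $\tI$, so
$\tI(dx^\alpha,dx^\beta)\in S^W_{d_\alpha+d_\beta}$. Hence
\begin{equation}\label{defG}
\tI(dx^\alpha,dx^\beta)=G^{\alpha\beta}(x^0,\dots,x^n)
\end{equation}
for a function $G^{\alpha\beta}$ on $D$ of weight $d_\alpha+d_\beta$,
polynomial in the last $n$ variables. The $G^{\alpha\beta}$ are the
components of a bilinear form $\tI_W$ on the $1$-forms of $M$.

\section{Good basic invariants}

\subsection{Admissible triplet}
\begin{defn}[\cite{Sa3}]
An \emph{admissible triplet} $(g,\zeta,L)$ consists of
\begin{enumerate}
\item[(i)] a semi-simple isometry $g$ of $\tF$ which fixes $\rad I$ pointwise
and satisfies $(g-1)\tF\subset F$;
\item[(ii)] a primitive $h$-th root of unity $\zeta$ such that $g$ acts on
each $S^W_m$, $m\geq0$, by $\zeta^m$;
\item[(iii)] a $g$-stable complement $L$ of $\rad I$ in $\tF$ which contains
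no root.
\end{enumerate}
It is \emph{of zero type} if $\tI|_L$ is degenerate.
\end{defn}

We fix any admissible triplet of zero type. Let $L^\perp\subset Y$ be the
common zero set of $L$. It is a section of $Y\to H$.

\begin{lem}\label{basis}
We have $d_\alpha+d_{\alpha*}=h$, and $L_\CC$ has a basis $z^1,\dots,z^n$ with
\begin{equation}\label{z}
g z^\alpha=\zeta^{d_\alpha}z^\alpha,\qquad
\tI(z^\alpha,z^\beta)=\delta_{\alpha+\beta,n}\qquad(0\le\alpha,\beta\le n).
\end{equation}
\end{lem}

\begin{proof}
A point $y\in L^\perp$ is a real linear map which is injective on $\rad I$,
so its kernel is $L$. Thus $L^\perp$ meets no mirror. By Theorem \ref{chev},
the linear parts at $y$ of $x^1,\dots,x^n$ along the fiber form a basis of
$L_\CC$. Since $g$ fixes $y$, they are eigenvectors of $g$ with eigenvalues
$\zeta^{d_1},\dots,\zeta^{d_n}$.

The form is positive definite on the hyperplane $U=L\cap F$ of $L$. So the
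radical of $\tI|_L$ is a $g$-stable line complementary to $U$, and its
complexification has a generator $z^n$ with $\tI(z^0,z^n)=1$.
As $g$ fixes $z^0$, it fixes $z^n$. The eigenvalues on $U_\CC$ are therefore
$\zeta^{d_1},\dots,\zeta^{d_{n-1}}$. For $0<k<h$, the form pairs the
eigenspaces of $\zeta^k$ and $\zeta^{h-k}$ perfectly, and all other pairs of
eigenspaces are orthogonal. This gives $d_\alpha+d_{\alpha*}=h$.
Now take dual bases in paired eigenspaces, and for $k=h/2$ a basis whose Gram
matrix is the antidiagonal unit matrix.
\end{proof}

We fix any basis satisfying (\ref{z}) and identify $Y$ with $D$ by
$z^0,\dots,z^n$. Then (\ref{euler}) and (\ref{z}) give
\begin{equation}\label{coord}
E=h\kappa\,\p_n,\qquad
\tI(df,df')=\sum_\mu\p_\mu f\,\p^\mu f',\qquad
(g\cdot f)(z)=f(\zeta\star z).
\end{equation}

\begin{rmk}
Admissible triplets of zero type exist. We recall Satake's construction, which
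is short in codimension $1$. By \cite[Lemmas A, B, C]{S1} there is
$\widetilde c\in W$ with the following properties:
$c=\widetilde c|_F$ is semi-simple with eigenvalues
$\exp(2\pi\sqrt{-1}q_\alpha)$, $0\le\alpha\le n$; the space $U=(c-1)F$
contains no root; and
$(\widetilde c-1)v+(I_R:I)\tI(v,\delta)\,a/m_{max}\in U$ for all $v\in\tF$.
In codimension $1$ we get $F=U\oplus\rad I$. Take an isotropic $\lambda$
orthogonal to $U$ with $\tI(\lambda,\delta)=1$. For $v=\lambda$ the above
element of $U$ is also orthogonal to $U$, hence zero. Let $g$ equal $c$ on
$F$ and fix $\lambda$. Then $\widetilde c$ acts on functions as
$\exp(2\pi\sqrt{-1}E/h)\,g$, so
$(g,\exp(-2\pi\sqrt{-1}/h),U\oplus\RR\lambda)$ is admissible and of zero type.
\end{rmk}

\subsection{Taylor expansion along $L^\perp$}
For a holomorphic function $f$ on $Y$, let
\[
[f]_m=\sum_{d\cdot b=m}\frac1{b!}\,
\frac{\p^bf}{\p z^b}\Big\rest z^b
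\]
be the part of weight $m$ of its Taylor series. Here
$b=(b_1,\dots,b_n)\in\ZZ_{\ge0}^n$ and $d\cdot b=\sum_i d_ib_i$.
Thus $f(t\star z)=\sum_mt^m[f]_m(z)$. Taking $t=\zeta$, we obtain
\begin{equation}\label{cong}
[f]_m=0\quad\text{if } f\in S^W_k \text{ and } m\not\equiv k \pmod h .
\end{equation}
In particular, for any basic invariants, $x^\alpha\rest=0$ for
$1\le\alpha<n$, and $x^\alpha-x^\alpha\rest$ has no term of weight less than
$d_\alpha$ for $1\le\alpha\le n$.

Satake's map $\psi$ is the $F(H)$-linear map which sends $x^b$ to
$[(x-x\rest)^b]_{d\cdot b}$. By what we have just seen, it is the graded
$F(H)$-algebra homomorphism
\[
\psi:S^W\to F(H)[L]=F(H)[z^1,\dots,z^n],\qquad
x^\alpha\mapsto[x^\alpha]_{d_\alpha}.
\]
A monomial of degree $m\le h$ is either $x^n$ or free of $x^n$. So
$\psi(f)=[f]_m$ for all $f\in S^W_m$ with $m\le h$, and $\psi$ is independent
of the chosen basic invariants.
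The matrix $(\p_\beta x^\alpha\rest)_{1\le\alpha,\beta\le n}$ is block
diagonal by (\ref{cong}), and it is invertible over $F(H)$ because $L^\perp$
meets no mirror. The nonlinear terms of $\psi(x^\alpha)$ involve only
variables of weight less than $d_\alpha$. Hence the substitution can be
inverted by induction on the weight, and $\psi$ is an isomorphism.

\begin{defn}[\cite{Sa3}]
A set of basic invariants is \emph{good} if it is a basis of
$\psi^{-1}(L_\CC)$. It is \emph{compatible} with $z^1,\dots,z^n$ if
$\p_\beta x^\alpha\rest=\delta^\alpha_\beta$ for $1\le\alpha,\beta\le n$.
\end{defn}

So there is exactly one good and compatible set, $x^\alpha=\psi^{-1}(z^\alpha)$,
and every good set arises from it by a constant linear substitution.
From now on $x^1,\dots,x^n$ is this set. Including $x^0=z^0$, we have
$[x^\alpha]_{d_\alpha}=z^\alpha$ for all $\alpha$. We put
\[
P^\alpha=[x^\alpha]_{d_\alpha+h},
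\]
a function on $D$ of weight $d_\alpha+h$. Note that $P^0=0$.

\section{Good basic invariants and the bilinear form}

Let $e$ be the vector field $\kappa\,\p_n$ on $D$.

\begin{thm}\label{main}
For all $0\le\alpha,\beta\le n$ the following hold.
\begin{enumerate}
\item[(i)] $x^n\rest=\kappa$.
\item[(ii)] $\tI_W(dx^0,dx^\beta)=q_\beta\,x^\beta/\kappa$.
\item[(iii)] As functions on $D$,
\begin{equation}\label{G}
eG^{\alpha\beta}=\delta_{\alpha+\beta,n},\qquad
G^{\alpha\beta}=\p^\beta P^\alpha+\p^\alpha P^\beta .
\end{equation}
In terms of Taylor coefficients,
\begin{equation}\label{explicit}
\tI_W(dx^\alpha,dx^\beta)=\delta_{\alpha+\beta,n}\frac{x^n}{\kappa}
+\sum_{\substack{d\cdot b=d_\alpha+d_\beta\\ b_n=0}}\frac1{b!}\,
\frac{\p^b}{\p z^b}\Bigl(\frac{\p x^\alpha}{\p z^{\beta*}}
+\frac{\p x^\beta}{\p z^{\alpha*}}\Bigr)\Big\rest x^b .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
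By (\ref{coord}) we have
$\tI(dx^0,dx^\beta)=\p_nx^\beta=q_\beta x^\beta/\kappa$. This is (ii).
For $\beta=n$, restriction to $L^\perp$ gives (i).

For (iii), view $x=(x^0,\dots,x^n)$ as a map $D\to D$, and define
$X_s:D\to D$ by
\[
X_s^\alpha=\sum_{j\ge0}s^j\,[x^\alpha]_{d_\alpha+jh}
=z^\alpha+sP^\alpha+O(s^2).
\]
This is holomorphic in $(s,z)\in\CC\times D$, because $x(t\star z)$ is
holomorphic in $(t,z)\in\CC\times D$. Put $p=(0,\dots,0,\kappa)$ and
$s=t^h\ne0$. By (\ref{cong}) and (i),
\begin{equation}\label{scale}
x(t\star z)=t\star\bigl(X_s(z)+p/s\bigr),\qquad
(\p_\mu x^\alpha)(t\star z)=t^{d_\alpha-d_\mu}\,\p_\mu X_s^\alpha(z),
\end{equation}
the second equation being the derivative of the first.
Evaluate (\ref{defG}) at $t\star z$ and divide by $t^{d_\alpha+d_\beta-h}$.
Since $d_\mu+d_{\mu*}=h$, we get
\[
\sum_\mu\p_\mu X_s^\alpha\,\p^\mu X_s^\beta=s\,G^{\alpha\beta}(X_s+p/s).
\]
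The weight of $G^{\alpha\beta}$ is at most $2h$, so it is at most quadratic
in the last variable. Therefore
\begin{equation}\label{key}
\sum_\mu\p_\mu X_s^\alpha\,\p^\mu X_s^\beta
=\frac1{2s}(e^2G^{\alpha\beta})(X_s)+(eG^{\alpha\beta})(X_s)
+s\,G^{\alpha\beta}(X_s).
\end{equation}
The left side is
$\delta_{\alpha+\beta,n}+s(\p^\beta P^\alpha+\p^\alpha P^\beta)+O(s^2)$,
and $X_0$ is the identity of $D$.
Multiplying by $s$ and letting $s\to0$, we find $e^2G^{\alpha\beta}=0$ on $D$.
So the first term on the right is absent, and $s\to0$ gives
$eG^{\alpha\beta}=\delta_{\alpha+\beta,n}$ on $D$.
Subtracting this constant, dividing by $s$ and letting $s\to0$, we obtain the
second equation of (\ref{G}).

By the first equation of (\ref{G}), the part of $G^{\alpha\beta}(x)$ which
involves $x^n$ is $\delta_{\alpha+\beta,n}x^n/\kappa$. The remaining
coefficients are given by the second equation, as
$\p^\beta P^\alpha=[\p_{\beta*}x^\alpha]_{d_\alpha+d_\beta}$.
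This is (\ref{explicit}).
\end{proof}

\section{Frobenius manifold}

\subsection{Frobenius structure}
In this section we work on $M$, so that $\p_\alpha=\p/\p x^\alpha$ and
$P^\alpha$ stands for $P^\alpha(x^0,\dots,x^n)$. The normalized Euler field is
$\cE=E/h=\sum_\alpha q_\alpha x^\alpha\p_\alpha$.

\begin{defn}\label{deffrob}
A \emph{Frobenius structure} $(J,\circ,\epsilon)$ on $M$ consists of a flat
holomorphic metric $J$, with Levi-Civita connection $\nabla$ and dual metric
$J^*$, and a commutative associative holomorphic multiplication $\circ$ on the
tangent bundle with unit $\epsilon$, such that
\begin{enumerate}
\item[(a)] the tensor $C(u,v,w)=J(u\circ v,w)$ and its derivative $\nabla C$
are totally symmetric, and $\nabla\epsilon=0$;
\item[(b)] $\Lie_\cE(\circ)=\circ$ and $\Lie_\cE J=J$;
\item[(c)] $\tI_W(\omega,\omega')=C(\cE,J^*\omega,J^*\omega')$ for all
$1$-forms $\omega,\omega'$.
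\end{enumerate}
\end{defn}

These are the conditions of \cite[Theorem 9.1]{Sa3}. They are preserved by the
scaling $(J,\circ,\epsilon)\mapsto(r^{-1}J,r^{-1}\circ,r\epsilon)$,
$r\in\CC^\times$, which does not change $\nabla$.
A Frobenius structure exists by \cite{S2,Sa1}, or by
Proposition \ref{exist} below. Basic invariants are called \emph{flat} if
their differentials are $\nabla$-parallel.

\subsection{Good basic invariants and Frobenius structure}

\begin{cor}\label{frob}
\begin{enumerate}
\item[(i)] The field $e=\kappa\,\p/\p x^n$ satisfies $\Lie_e\Lie_e\tI_W=0$.
There is exactly one Frobenius structure with unit $e$, and every Frobenius
structure is a scaling of it. Its metric is
$J(\p_\alpha,\p_\beta)=\delta_{\alpha+\beta,n}$. Its multiplication
$\p_\alpha\circ\p_\beta=\sum_\gamma C^\gamma_{\alpha\beta}\p_\gamma$ is given by
\begin{equation}\label{C1}
C_{\alpha\beta}^\gamma=\frac{h}{d_{\alpha*}+d_{\beta*}}\,
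\frac{\p}{\p x^{\gamma*}}\,\tI_W(dx^{\alpha*},dx^{\beta*})
\quad(\alpha\ne n),\qquad
C_{n\beta}^\gamma=\frac{\delta^\gamma_\beta}{\kappa}.
\end{equation}
Moreover
\begin{equation}\label{C2}
q_\gamma\,C_{\alpha\beta}^\gamma=\p_\alpha\p_\beta P^\gamma .
\end{equation}
By $(\ref{explicit})$ and $(\ref{C1})$, all structure constants are expressed
by the Taylor coefficients $(\p^bx^\alpha/\p z^b)\rest$ with
$d\cdot b=d_\alpha+h$ and their derivatives in $z^0$.
\item[(ii)] Every set of good basic invariants is flat.
\item[(iii)] The map $\psi$ induces an isometry between $(M,J)$ and
$\mathrm{Specan}\,F(H)[L]$ with the metric dual to $\tI$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(J,\circ,\epsilon)$ be any Frobenius structure. We combine (\ref{G}) with
two standard consequences of the axioms, (\ref{std1}) and (\ref{std2}) below
(cf.\ \cite{D}).

\emph{Unit and metric.}
Applying $\Lie_\cE$ to $\epsilon\circ\epsilon=\epsilon$ gives
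$[\epsilon,\cE]=\epsilon$. So the $\alpha$-th component of $\epsilon$ has
weight $d_\alpha-h$, which forces $\epsilon=f(x^0)\,\p_n$.
As $\epsilon$ is parallel, $\Lie_\epsilon=\nabla_\epsilon$. This operator
kills $J$. It also kills $C$, since
$(\nabla_\epsilon C)(u,v,w)=(\nabla_uC)(\epsilon,v,w)=(\nabla_uJ)(v,w)$.
Hence (c) gives
\begin{equation}\label{std1}
\Lie_\epsilon\tI_W=J^*,\qquad \Lie_\epsilon J^*=0 .
\end{equation}
For a bilinear form $T$ on $1$-forms we have
\[
(\Lie_\epsilon T)^{\alpha\beta}=f\,\p_nT^{\alpha\beta}
-f'\,(\delta^\alpha_nT^{0\beta}+\delta^\beta_nT^{\alpha0}).
\]
Theorem \ref{main} gives $G^{00}=0$, $G^{0n}=x^n/\kappa$ and $\p_nG^{nn}=0$.
Thus $(J^*)^{0n}=f/\kappa$ and $(J^*)^{nn}=-2f'x^n/\kappa$, and then
$0=(\Lie_\epsilon J^*)^{nn}=-4ff'/\kappa$.
So $f$ is a nonzero constant, and after a scaling $\epsilon=e$.
Now (\ref{std1}) and (\ref{G}) show that $\Lie_e\Lie_e\tI_W=0$ and
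$(J^*)^{\alpha\beta}=\delta_{\alpha+\beta,n}$.
The $x^\alpha$ are therefore flat coordinates, which proves (ii).
Comparison with (\ref{z}) proves (iii), since $\psi(x^\alpha)=z^\alpha$.

\emph{Multiplication.}
Put $C^{\alpha\beta\gamma}=C(\p^\alpha,\p^\beta,\p^\gamma)$, so that
$C^\gamma_{\alpha\beta}=C^{\alpha*\,\beta*\,\gamma}$.
By (b) we have $\Lie_\cE C=2C$, that is,
$\cE C^{\alpha\beta\gamma}=(q_\alpha+q_\beta+q_\gamma-1)C^{\alpha\beta\gamma}$.
Differentiating $G^{\alpha\beta}=C(\cE,\p^\alpha,\p^\beta)$ and using the
symmetry of $\nabla C$, we get
\begin{equation}\label{std2}
\p^\gamma G^{\alpha\beta}
=\cE C^{\alpha\beta\gamma}+(1-q_\gamma)C^{\alpha\beta\gamma}
=(q_\alpha+q_\beta)\,C^{\alpha\beta\gamma}.
\end{equation}
This and $\p_n=e/\kappa$ give (\ref{C1}), and with it the uniqueness.
Finally, the expression
$\p^\alpha G^{\beta\gamma}+\p^\beta G^{\alpha\gamma}-\p^\gamma G^{\alpha\beta}$
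equals $2q_\gamma C^{\alpha\beta\gamma}$ by (\ref{std2}) and
$2\p^\alpha\p^\beta P^\gamma$ by (\ref{G}). This is (\ref{C2}).
\end{proof}

\begin{rmk}
Two constants differ from those printed in \cite{Sa3}.
The factor in Theorem \ref{main}(ii) is
$m_{\beta-1}/(-2\pi\sqrt{-1}(I_R:I))$, with $m_{-1}=0$, so the index of
$m_\beta$ in \cite[Theorem 8.4(ii)]{Sa3} should be shifted.
In \cite[Corollary 9.6(i)]{Sa3} the factor $1/\kappa$ in $C^\gamma_{n\beta}$
is omitted; it is forced because the unit is $\kappa\,\p_n$.
\end{rmk}

\appendix
\section{Existence of the Frobenius structure}

We apply the rescaling (\ref{scale}) to the connection forms of $\tI$, written
as in \cite[Lemma 2.1]{D}. This reproves the existence theorem of
\cite{S2,Sa1}. Corollary \ref{frob} is not used.
The first lemma follows Solomon's argument for finite groups \cite{So}.

\begin{lem}\label{forms}
Let $\omega$ be a $W$-invariant holomorphic $1$-form on $Y$ with
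$\Lie_E\omega=m\omega$, $m\in\ZZ$. Then
$\omega=\sum_\gamma f_\gamma\,dx^\gamma$ with $f_\gamma\in S^W$ homogeneous of
degree $m-d_\gamma$.
\end{lem}

\begin{proof}
The $f_\gamma$ are defined off the mirrors, and
$f_\gamma\,dx^0\wedge\dots\wedge dx^n$ is obtained by substituting $\omega$ for
$dx^\gamma$ in $dx^0\wedge\dots\wedge dx^n$. This is an invariant holomorphic
form of top degree. It vanishes on the mirrors, since a reflection has
determinant $-1$. By Theorem \ref{chev}, $f_\gamma$ is holomorphic on $Y$, so
$f_\gamma\in S^W_{m-d_\gamma}$. If $m-d_\gamma=-k<0$, then
$f_\gamma^{d_1}(x^1)^k$ lies in $S^W_0=F(H)$ and vanishes on $L^\perp$, so
$f_\gamma=0$.
\end{proof}

\begin{lem}\label{Prel}
The functions $P^\alpha$ satisfy
\begin{equation}\label{rel}
q_\beta\,\p^\beta P^\alpha=q_\alpha\,\p^\alpha P^\beta,\qquad
\sum_\mu d(\p^\mu P^\alpha)\wedge d(\p_\mu P^\beta)=0 .
\end{equation}
\end{lem}

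\begin{proof}
The form $\omega=\sum_\mu\p^\mu x^\alpha\,d(\p_\mu x^\beta)$ on $Y$ is
invariant, because $W$ acts by affine isometries. By Lemma \ref{forms},
$\omega=\sum_\gamma\Gamma_\gamma(x)\,dx^\gamma$, where $\Gamma_\gamma$ has
weight $d_\alpha+d_\beta-d_\gamma$ and is polynomial in the last $n$
variables. Pulling back by $z\mapsto t\star z$ and using (\ref{scale}), we get
\begin{equation}\label{key2}
\frac1s\sum_\mu\p^\mu X_s^\alpha\,d(\p_\mu X_s^\beta)
=\sum_\gamma\Gamma_\gamma(X_s+p/s)\,dX_s^\gamma .
\end{equation}
As $s\to0$, the left side tends to $d(\p^\alpha P^\beta)$.
If the highest degree $k$ of the $\Gamma_\gamma$ in the last variable were
positive, then $s^k$ times the right side would have a nonzero limit.
So the $\Gamma_\gamma$ do not involve that variable, and $s\to0$ gives
$\Gamma_\gamma=\p_\gamma\p^\alpha P^\beta$. In other words,
$\omega=d\bigl((\p^\alpha P^\beta)(x)\bigr)$.

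Contracting this with the constant field $E$ gives
$d_\beta G^{\alpha\beta}=(d_\alpha+d_\beta)\,\p^\alpha P^\beta$.
By (\ref{G}) this is the first relation. The right side of (\ref{key2}) is now
exact, so
$\sum_\mu d(\p^\mu X_s^\alpha)\wedge d(\p_\mu X_s^\beta)=0$.
The coefficient of $s^2$ is the second relation.
\end{proof}

\begin{prop}\label{exist}
There is a Frobenius structure on $M$ with unit $e$ and structure constants
in $S^W$.
\end{prop}

\begin{proof}
On $M$ put
\[
Q^0=\frac1{2\kappa}\sum_\mu x^\mu x^{\mu*},\qquad
Q^\alpha=\frac{P^\alpha(x)}{q_\alpha}\quad(1\le\alpha\le n).
\]
For every $\alpha$, the function $Q^\alpha$ lies in $S^W_{d_\alpha+h}$ and
$P^\alpha=q_\alpha Q^\alpha$. By Theorem \ref{main},
$\p_nP^\alpha=G^{0\alpha}=q_\alpha x^\alpha/\kappa$. Hence
\begin{equation}\label{unit}
\p^0Q^\alpha=x^\alpha/\kappa=\p^\alpha Q^0 .
\end{equation}
With the first relation of (\ref{rel}), this shows that
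$\p^\beta Q^\alpha=\p^\alpha Q^\beta$ for all $\alpha,\beta$.
As $M$ is simply connected, $Q^\alpha=\p^\alpha\Phi$ for a holomorphic function
$\Phi$. Define
\[
J(\p_\alpha,\p_\beta)=\delta_{\alpha+\beta,n},\qquad
\p_\alpha\circ\p_\beta=\sum_\gamma(\p_\alpha\p_\beta Q^\gamma)\,\p_\gamma .
\]
By (\ref{unit}) we have $eQ^\gamma=x^\gamma$, so $e$ is the unit.
The components of $C$ are the third derivatives of $\Phi$, which gives (a) of
Definition \ref{deffrob}. The weights of the $Q^\gamma$ and the duality
$q_\alpha+q_{\alpha*}=1$ give (b). Condition (c) follows from (\ref{G}):
\[
C(\cE,\p^\alpha,\p^\beta)=\cE(\p^\alpha Q^\beta)
=(q_\alpha+q_\beta)\,\p^\alpha Q^\beta
=\p^\beta P^\alpha+\p^\alpha P^\beta=G^{\alpha\beta}.
\]

It remains to check associativity. We have
$\sum_\mu d(\p^\mu Q^\alpha)\wedge d(\p_\mu Q^\beta)=0$.
For $\alpha,\beta\ge1$ this is (\ref{rel}). For $\alpha=0$ the sum is
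$\kappa^{-1}\sum_\mu dx^\mu\wedge d(\p_\mu Q^\beta)=0$, and the case $\beta=0$
follows by antisymmetry. Evaluation on $(\p_\gamma,\p_\nu)$ gives
\[
J(\p^\alpha\circ\p_\gamma,\ \p^\beta\circ\p_\nu)
=J(\p^\alpha\circ\p_\nu,\ \p^\beta\circ\p_\gamma).
\]
Thus $(\p^\alpha\circ\p_\gamma)\circ\p_\nu=(\p^\alpha\circ\p_\nu)\circ\p_\gamma$,
and the commutative multiplication $\circ$ is associative.
\end{proof}

\begin{thebibliography}{Sa3}

\bibitem[D]{D}
B.~Dubrovin, \emph{Differential geometry of the space of orbits of a Coxeter
group}, Surveys in Differential Geometry IV, International Press, 1998,
181--211; arXiv:hep-th/9303152.

\bibitem[KM]{KM}
Y.~Konishi and S.~Minabe, \emph{Satake's good basic invariants for finite
complex reflection groups}, arXiv:2307.07897.

\bibitem[S1]{S1}
K.~Saito, \emph{Extended affine root systems I (Coxeter transformations)},
Publ. RIMS Kyoto Univ. \textbf{21} (1985), 75--179.

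\bibitem[S2]{S2}
K.~Saito, \emph{Extended affine root systems II (Flat invariants)},
Publ. RIMS Kyoto Univ. \textbf{26} (1990), 15--78.

\bibitem[Sa1]{Sa1}
I.~Satake, \emph{Frobenius manifolds for elliptic root systems},
Osaka J. Math. \textbf{47} (2010), 301--330.

\bibitem[Sa2]{Sa2}
I.~Satake, \emph{Good basic invariants and Frobenius structures},
arXiv:2004.01871.

\bibitem[Sa3]{Sa3}
I.~Satake, \emph{Good basic invariants for elliptic Weyl groups and Frobenius
structures}, arXiv:2004.03587.

\bibitem[So]{So}
L.~Solomon, \emph{Invariants of finite reflection groups},
Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem[Sp]{Sp}
T.~A.~Springer, \emph{Regular elements of finite reflection groups},
Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}
\end{document}
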